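\documentclass[notitlepage]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\title{The Giant Component in Site Percolation on Pseudo-Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diskin and Krivelevich determined the asymptotic order of the giant component in supercritical site percolation on $(n,d,\lambda)$-graphs, with an exponential bound on the probability of failure. We give a short, self-contained proof of their theorem. Its main ingredient is a deterministic mixing inequality for nested vertex sets, which replaces a union bound over subsets of the percolated graph. A single argument then gives the lower bound, the upper bound and the uniqueness of the giant, and it needs the spectral ratio to be only polynomially small in the accuracy parameter. We also recover their description of the remaining components.
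\end{abstract}

\section{Introduction and Main Results}

Percolation theory, which goes back to Broadbent and Hammersley~\cite{BH}, studies the components of a random subgraph of a given graph $G=(V,E)$. In \textit{bond percolation} one retains the edges at random. In \textit{site percolation}, the subject of this paper, each vertex is declared \textit{open} independently with probability $p$, and one considers the graph $G[V_p]$ induced by the set $V_p$ of open vertices.

Expanders form a natural class of finite host graphs; for bond percolation on them see Alon, Benjamini and Stacey~\cite{ABS} and Frieze, Krivelevich and Martin~\cite{FKM}. We work with $(n,d,\lambda)$\textit{-graphs}, that is, $d$-regular graphs on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $\max(|\lambda_2|,|\lambda_n|)=\lambda$. Krivelevich~\cite{K} showed that when $\lambda/d$ is small, a component of order $\Theta(n/d)$ appears in $G[V_p]$ as $p$ passes $1/d$. Diskin and Krivelevich~\cite{DK} then showed that for $p=\frac{1+\epsilon}{d}$ its order is close to $xn/d$, where $x$ is the unique positive solution of
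\begin{equation}\label{eq:x}
x=(1+\epsilon)\left(1-e^{-x}\right).
\end{equation}
Since $x/(1-e^{-x})=1+x/2+O(x^2)$, we have $x=2\epsilon+O(\epsilon^2)$.

Our aim is a short proof of their main theorem, in the following stronger form.

\paragraph{Theorem 1} \emph{For each sufficiently small constant $\epsilon>0$ there is $\beta=\beta(\epsilon)>0$ with the following property. Let $3\le d=o(n)$, $p=\frac{1+\epsilon}{d}$ and $2\sqrt{d/n}<\alpha<\epsilon^2$, and let $G$ be an $(n,d,\lambda)$-graph with $\lambda/d\le\alpha^4$. Then, with probability at least $1-\exp\left(-\beta\frac{\alpha^2n}{d}\right)$, a largest component $L_1$ of $G[V_p]$ satisfies
$$\left||L_1|-\frac{xn}{d}\right|\le\frac{3\alpha n}{d},$$
and every other component has at most $\frac{2\alpha n}{d}$ vertices.}

\bigskip

Theorem 2 of~\cite{DK} is the estimate for $|L_1|$, with $7$ in place of $3$, under the more restrictive assumption $\lambda/d\le\alpha^{2/\alpha}$. Its proof rests on a two-sided estimate for the neighbourhood of \textit{every} subset of $V_p$ of size between $\frac{\alpha n}{d}$ and $\frac{n}{3d}$. That estimate is obtained by enumerating the exceptional subsets, and the union bound is what calls for the ratio $\alpha^{2/\alpha}$. The upper and lower bounds on $|L_1|$ are then derived separately, and uniqueness comes from a further count of small trees. The later application to induced cycles in~\cite{DKMZ} uses these results in their original form.

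More recently, Diskin, Krivelevich and Markbreit~\cite{DKM} proved that if $d\to\infty$ and $\lambda/d$ is below a constant depending on $\epsilon$, then with probability $1-o(1)$ the giant has order $(1+o(1))xn/d$ and all other components have order $O(\ln(n/d))$. That result is stronger than Theorem 1 in its spectral assumption and in its bound on the second component. On the other hand, it does not cover constant $d$ and does not state an exponential probability bound.

The idea of our proof is as follows. We query the vertices one by one, and follow a single quantity: the size of the set $T_t$ of vertices with no open neighbour among the first $t$ queried. The sets $T_t$ are nested. This alone implies, \textit{whatever the answers are}, that almost every vertex has close to $d|T_t|/n$ neighbours in the set $T_t$ current when it is queried. A vertex is selected before its state is revealed, so the same holds for almost every open vertex. Thus a typical open vertex shrinks $T_t$ by a factor of about $1-d/n$, and $|T_t|\approx ne^{-(1+\epsilon)t/n}$ throughout the process. All of Theorem 1 can be read off this curve.

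Several ingredients come from earlier work. Driving a search by a sequence of independent coins follows Krivelevich and Sudakov~\cite{KS} and Krivelevich~\cite{K}. Reading component sizes from the trajectory of an exploration goes back to Martin-L\"of~\cite{ML} and Karp~\cite{Karp}, and our Section 3 is in the spirit of~\cite{JL} and~\cite{BR}. The closest precedent is in~\cite[Section 2.3]{DKM}, where, in order to exclude components of intermediate size, the number of queried vertices with few new neighbours is bounded deterministically and the bound is then transferred to the open vertices. What we add is the inequality for nested sets (Lemma 2.2), which makes this kind of control two-sided and valid for the whole exploration.

The same exploration also describes the components other than the giant.

\paragraph{Theorem 2} \emph{For each sufficiently small constant $\epsilon>0$ there is $\beta=\beta(\epsilon)>0$ with the following property. Let $3\le d=o(n)$, $p=\frac{1+\epsilon}{d}$ and $\frac{2}{\ln(n/d)}<\alpha<\epsilon^4$, and let $G$ be an $(n,d,\lambda)$-graph with $\lambda/d\le\alpha^{2/\alpha}$. Then, with probability at least $1-\exp\left(-\beta\frac{\alpha^2n}{d}\right)$, at most $\frac{5\alpha n}{d}$ open vertices lie neither in $L_1$ nor in a tree component of order at most $\frac1\alpha$.}

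\bigskip

This is Theorem 3 of~\cite{DK}, with $5$ in place of $15$ and with a smaller failure probability than the $(n/d)^{-\beta\ln\ln(n/d)}$ obtained there. It is proved in Section 4, which is not needed for Theorem 1.

We write $d(v,S)$ for the number of neighbours of $v$ in $S$. Throughout, $\epsilon$ is sufficiently small, $n/d$ is sufficiently large, the assumptions of Theorem 1 are in force, and
$$c=1+\epsilon,\qquad N=\frac nd,\qquad \gamma=\epsilon^2\alpha.$$
The assumptions give $\sqrt{\lambda/d}\le\alpha^2\le\gamma$ and $1/N\le\alpha^2\le\gamma$.

\section{Auxiliary Lemmas}

\subsection{The Exploration Algorithm}

Fix an order on $V$. We query all the vertices, one at a time. Let $v_t$ be the $t$-th vertex queried, and let $X_t=1$ if it is open and $X_t=0$ otherwise. For $0\le t\le n$ put
$$T_t=\{w\in V:\ w\text{ has no open neighbour among }v_1,\dots,v_t\}.$$
Note that $T_t$ may contain vertices that were already queried. We have $V=T_0\supseteq T_1\supseteq\dots\supseteq T_n$, and
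\begin{equation}\label{eq:step}
|T_t|=|T_{t-1}|-X_t\,d(v_t,T_{t-1}).
\end{equation}
Call the time $t$ a \textit{break} if every vertex outside $T_t$ is among $v_1,\dots,v_t$; in particular, $0$ and $n$ are breaks. If $t<n$ is a break, we let $v_{t+1}$ be the first unqueried vertex. If $t$ is not a break, we let $v_{t+1}$ be the first unqueried vertex outside $T_t$. Since $v_t$ is a new vertex determined by $X_1,\dots,X_{t-1}$, the $X_t$ are independent Bernoulli$(p)$ variables.

An \textit{epoch} is an interval $(s,t]$ between two consecutive breaks. For $s+2\le i\le t$ we have $v_i\in T_s\setminus T_{i-1}$, so $v_i$ has an open neighbour queried earlier in the same epoch. Hence the open vertices of an epoch, if there are any, induce a connected graph. At a break, the open vertices found so far have no unqueried neighbours, and so form a union of components. Therefore \textit{the open vertices of an epoch, if there are any, form exactly one component of $G[V_p]$}. We have also seen that
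\begin{align}
n-|T_t|&\le t &&\text{for every break }t,\label{eq:break}\\
t-s-1&\le |T_s|-|T_t| &&\text{for every epoch }(s,t].\label{eq:epoch}
\end{align}

\subsection{Concentration of the Coin Sequence}

We need two standard facts about the sequence $(X_t)$. Write $m_t=X_1+\dots+X_t$.

\paragraph{Lemma 2.1} \emph{For $1\le t\le n$ let $a_t\in[0,1]$ be a function of $X_1,\dots,X_{t-1}$, and suppose that $\sum_t a_t\le3\gamma n$ for every outcome. Then, for some $\beta=\beta(\epsilon)>0$, with probability at least $1-\exp(-\beta\alpha^2N)$ we have}
\begin{equation}\label{eq:good}
\max_{t\le n}|m_t-pt|\le\gamma N\qquad\text{and}\qquad\sum_{t=1}^na_tX_t\le7\gamma N.
\end{equation}

\begin{proof}
For $|\theta|\le1$ we have $\mathbf{E}e^{\theta(X_t-p)}\le e^{p(e^\theta-1-\theta)}\le e^{p\theta^2}$. Doob's maximal inequality for the submartingales $e^{\theta(m_t-pt)}$, with $\theta=\pm\gamma/(2c)$, shows that the first bound fails with probability at most $2e^{-\gamma^2N/(4c)}\le2e^{-\gamma^2N/5}$.

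Next,
$$\mathbf{E}\left[e^{a_tX_t}\mid X_1,\dots,X_{t-1}\right]\le1+(e-1)pa_t\le e^{2a_t/d}.$$
Thus $\mathbf{E}\exp\left(\sum_t(a_tX_t-2a_t/d)\right)\le1$, and so $\mathbf{E}\exp\left(\sum_ta_tX_t\right)\le e^{6\gamma N}$. By Markov's inequality, the second bound fails with probability at most $e^{-\gamma N}$. If $\gamma^2N\ge20$, the two failure probabilities sum to at most $e^{-\gamma^2N/10}$.

If $\gamma^2N<20$, we only need \eqref{eq:good} to have probability bounded away from zero. The variables $X_t-p$ are independent, centred and bounded by $1$, and their total variance $\sigma^2=np(1-p)$ tends to infinity. By the invariance principle~\cite{P}, $\max_t|m_t-pt|/\sigma$ therefore converges in distribution to $\max_{[0,1]}|B|$, where $B$ is a standard Brownian motion. Let $\rho=P[\max_{[0,1]}|B|<\epsilon^2]>0$. Since $\gamma N>2\epsilon^2\sqrt N\ge\epsilon^2\sigma$, the probability of \eqref{eq:good} is at least
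$$\rho-o(1)-e^{-\gamma N}\ge\rho/2\ge1-e^{-\rho\gamma^2N/40}.$$
In both cases we may take $\beta=\rho\epsilon^4/40$.
\end{proof}

\subsection{Nested Sets in Pseudo-Random Graphs}

For $v\in V$ and $S\subseteq V$ let
$$\Delta(v,S)=\left|\frac{d(v,S)}{d}-\frac{|S|}{n}\right|\in[0,1].$$
For a fixed set $S$, the calculation behind the expander mixing lemma~\cite{AC} shows that $\Delta(v,S)$ is small on average over $v$. This remains true when each vertex may choose its own set from a chain, by the sandwiching argument familiar from the Glivenko--Cantelli theorem.

\paragraph{Lemma 2.2} \emph{Let $G=(V,E)$ be an $(n,d,\lambda)$-graph, and let $\mathcal C$ be a non-empty family of subsets of $V$, totally ordered by inclusion. Then}
$$\sum_{v\in V}\max_{S\in\mathcal C}\Delta(v,S)\le3n\sqrt{\lambda/d}.$$

\begin{proof}
Let $A$ be the adjacency matrix of $G$. For any $S\subseteq V$, the vector $f=\mathbf 1_S-\frac{|S|}{n}\mathbf 1$ is orthogonal to $\mathbf 1$ and has $\|f\|_2\le\sqrt n/2$. Hence
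\begin{equation}\label{eq:one}
\sum_{v\in V}\Delta(v,S)=\frac{\|Af\|_1}{d}\le\frac{\sqrt n\,\|Af\|_2}{d}\le\frac{\lambda n}{2d}.
\end{equation}
Split $[0,n]$ into $k=\lceil\sqrt{d/\lambda}\,\rceil\le2\sqrt{d/\lambda}$ intervals of length $n/k$. For each interval, mark the smallest and the largest member of $\mathcal C$ whose size lies in it, if there are any. Every $S\in\mathcal C$ satisfies $S^-\subseteq S\subseteq S^+$ for some marked sets with $|S^+|-|S^-|\le n/k$. As $d(v,S^-)\le d(v,S)\le d(v,S^+)$, we obtain
$$\max_{S\in\mathcal C}\Delta(v,S)\le\frac1k+\sum_{S\text{ marked}}\Delta(v,S).$$
At most $2k$ sets are marked. Summing over $v$ and using \eqref{eq:one} gives the bound $n/k+k\lambda n/d\le3n\sqrt{\lambda/d}$.
\end{proof}

We apply this to the chain produced by the exploration. From now on let
$$a_t=\Delta(v_t,T_{t-1}),$$
which is a function of $X_1,\dots,X_{t-1}$. Each vertex is queried exactly once, so Lemma 2.2 gives $\sum_ta_t\le3\gamma n$ for every outcome. By Lemma 2.1, the event \eqref{eq:good} has probability at least $1-\exp(-\beta\alpha^2N)$. The rest of the proof of Theorem 1 is deterministic.

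\paragraph{Lemma 2.3} \emph{If \eqref{eq:good} holds, then for all $0\le t\le n$,}
$$\left|\frac{|T_t|}{n}-e^{-ct/n}\right|\le9\gamma.$$

\begin{proof}
Put $z_t=|T_t|/n$. By \eqref{eq:step} and the definition of $a_t$,
$$\left|z_t-(1-1/N)^{X_t}z_{t-1}\right|=\frac{a_tX_t}{N}.$$
Since $z_0=1$, induction gives
$$\left|z_t-(1-1/N)^{m_t}\right|\le\frac1N\sum_{i\le t}a_iX_i\le7\gamma.$$
As $m_t\le2N$, we have $|(1-1/N)^{m_t}-e^{-m_t/N}|\le m_t/(2N^2)\le\gamma$. Finally, $|e^{-m_t/N}-e^{-ct/n}|\le|m_t-pt|/N\le\gamma$.
\end{proof}

\section{The Size and Uniqueness of the Giant Component}

\begin{proof}[\textbf{Proof of Theorem 1}]
Assume \eqref{eq:good}, and let $h(\tau)=1-e^{-c\tau}-\tau$. Substituting Lemma 2.3 into \eqref{eq:break} and \eqref{eq:epoch}, and recalling that $1/n\le\gamma=\epsilon^2\alpha$, we get
\begin{align}
h(t/n)\le9\gamma&<\epsilon\alpha/2&&\text{for every break }t,\label{eq:hbreak}\\
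h(s/n)-h(t/n)\le19\gamma&<\epsilon\alpha/2&&\text{for every epoch }(s,t].\label{eq:hepoch}
\end{align}
By \eqref{eq:x}, the function $h$ vanishes at $0$ and at $\tau_0=x/c$, and
$$h'(0)=\epsilon,\qquad h'(\tau_0)=\epsilon-x=-\epsilon+O(\epsilon^2).$$
Since $-2\le h''<0$ on $[0,1]$ and $\alpha<\epsilon^2$, it follows that
\begin{equation}\label{eq:slope}
h'\ge\epsilon/2\ \text{ on }[0,\alpha]\qquad\text{and}\qquad h'\le-\epsilon/2\ \text{ on }[\tau_0-\alpha,1].
\end{equation}

Thus $h\ge\epsilon\alpha/2$ at $\alpha$ and at $\tau_0-\alpha$, and by concavity also between them. By \eqref{eq:hbreak} there is no break in $[\alpha n,(\tau_0-\alpha)n]$, so some epoch $(s_0,t_0]$ has $s_0<\alpha n$ and $t_0>(\tau_0-\alpha)n$. As $h(s_0/n)\ge0$, inequality \eqref{eq:hepoch} gives $h(t_0/n)>-\epsilon\alpha/2$, and then $t_0<(\tau_0+\alpha)n$ by \eqref{eq:slope}. The length of this epoch is therefore within $2\alpha n$ of $\tau_0n$.

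Every other epoch has length less than $\alpha n$. For the earlier ones this holds because $s_0<\alpha n$, and for the later ones it follows from \eqref{eq:hepoch} and \eqref{eq:slope}.

By \eqref{eq:good}, the number of open vertices in an epoch of length $\ell$ is within $2\gamma N$ of $p\ell$. Since $p\tau_0n=xN$, the order of the component found in $(s_0,t_0]$ differs from $xN$ by at most $(2c\alpha+2\gamma)N\le3\alpha N$. Every other component has order at most $(c\alpha+2\gamma)N\le2\alpha N<(x-3\alpha)N$.
\end{proof}

\section{The Structure of the Remaining Components}

After time $t_0$ the exploration is subcritical, so a large component requires an unusually dense run of ones in $(X_t)$. We bound the probability of such runs with Chernoff's inequality~\cite[Theorem 2.1]{JLR}: a binomial variable with mean $\mu$ is at least $\mu+u$, where $u>0$, with probability at most $\exp\left(-\frac{u^2}{2(\mu+u/3)}\right)$.

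\begin{proof}[\textbf{Proof of Theorem 2}]
The assumptions imply those of Theorem 1, and now $\alpha^2N\to\infty$. Assume \eqref{eq:good} and keep the notation of Section 3. A component that is neither $L_1$ nor a tree of order at most $1/\alpha$ is of one of the following four kinds.

\medskip\noindent\textit{1. Components found before $L_1$.} Together they have $m_{s_0}\le2\alpha N$ vertices.

\medskip\noindent\textit{2. Components $C$ with $\sum_{v_i\in C}a_i>7\epsilon^2|C|$.} By \eqref{eq:good}, together they have at most $7\gamma N/(7\epsilon^2)=\alpha N$ vertices.

\medskip\noindent\textit{3. Components of order above $1/\alpha$, found after $L_1$ and not of the second kind.} Let $C$ be one of them, with epoch $(s,t]$. For $i>t_0$, Lemma 2.3 gives $z_{i-1}\le e^{-x+c\alpha}+9\gamma=1-2\epsilon+O(\epsilon^2)$. Hence, by \eqref{eq:epoch} and \eqref{eq:step},
$$p(t-s-1)\le c\sum_{v_i\in C}(z_{i-1}+a_i)\le(1-\epsilon/2)|C|.$$
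Suppose that there are $j$ such components, with $M\ge\alpha N$ vertices in total; then $j\le\alpha M$. Let $i_1<\dots<i_{2j}$ be the times at which their first and last vertices are queried, and let $J$ be the set of integers in $(i_1,i_2)\cup\dots\cup(i_{2j-1},i_{2j})$. Then
$$X_{i_1}=\dots=X_{i_{2j}}=1,\qquad p|J|\le(1-\epsilon/2)M,\qquad\sum_{i\in J}X_i=M-2j\ge p|J|+\frac{\epsilon M}{3}.$$
For fixed $M$ and $i_1,\dots,i_{2j}$, this event has (unconditional) probability at most $p^{2j}e^{-\epsilon^2M/18}$, by Chernoff's inequality. Moreover, since $\alpha N\le M$ and $\alpha<\epsilon^4$,
$$\sum_{j\le\alpha M}\binom n{2j}p^{2j}\le\alpha^{-4\alpha M}(1+\alpha^2p)^n\le\alpha^{-4\alpha M}e^{2\alpha M}\le e^{\epsilon^2M/36}.$$
Thus, outside an event of probability at most $\sum_{M\ge\alpha N}e^{-\epsilon^2M/36}\le e^{-\alpha^2N}$, these components have at most $\alpha N$ vertices in total.

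\medskip\noindent\textit{4. Components of order at most $1/\alpha$ containing a cycle.} Since $\sum_i\lambda_i^2=nd$, the number of cycles of length $\ell\ge3$ in $G$ is at most $\sum_i\lambda_i^\ell\le d^\ell+\lambda^{\ell-2}nd\le d^\ell(1+N\lambda/d)$. The expected number $\mu$ of cycles of length at most $1/\alpha$ in $G[V_p]$ therefore satisfies
$$\mu\le\left(1+\alpha^{2/\alpha}N\right)\sum_{3\le\ell\le1/\alpha}c^\ell\le e^{1/\alpha}+(e\alpha^2)^{1/\alpha}N\le\sqrt N+\alpha^3N\le2\alpha^3N,$$
where we used $\alpha>2/\ln N$. Let $r=\lceil\alpha^2N\rceil$. Vertex-disjoint cycles are open independently, so, as in~\cite{ET}, the probability that $G[V_p]$ has $r$ vertex-disjoint cycles of length at most $1/\alpha$ is at most $\mu^r/r!\le(2e\alpha)^r\le e^{-\alpha^2N}$. Outside this event there are fewer than $\alpha^2N$ components of the fourth kind, with at most $\alpha N$ vertices in total.

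\medskip
Altogether, the four kinds cover at most $5\alpha N$ vertices, except with probability at most $e^{-\beta\alpha^2N}+2e^{-\alpha^2N}$. As $\alpha^2N\to\infty$, the theorem follows on halving $\beta$.
\end{proof}

\end{document}
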